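# Exact magnetic black holes in nonminimally coupled $f(R,T)$ gravity with nonlinear electrodynamics, and their linear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study magnetically charged black holes in $f(R,T)$ gravity coupled to nonlinear electrodynamics (NLED). The known solutions assume $f=R+\beta T$, which is General Relativity (GR) with a redefined electromagnetic Lagrangian. We solve the whole class $f=Rf_1(T)+f_2(T)$, with $f_1$, $f_2$ and $\mathcal L(F)$ arbitrary, and show that it obeys a Birkhoff theorem. For $f=R+\beta T+\gamma RT$ and $\mathcal L=f_0+F+\alpha F^p$ the metric is hypergeometric, and it reduces to the solution of Róis et al. at $\gamma=0$. We then write the energy of the coupled perturbations as a sum of squares plus one explicit term. A ghost-free black hole is stable in all multipoles if this term is nonnegative for the dipole. For the $RT$ coupling we obtain explicit stability bounds, which hold for all black holes above a size fixed by the couplings. For the coupling $RF$, realized by $\gamma RT^{1/p}$, and any convex electrodynamics, the result is sharp: for either sign and any strength of the coupling, an asymptotically flat black hole is linearly stable if and only if it is ghost-free.

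## I. Introduction

Gravitational-wave detections and horizon-scale images have made black holes a testing ground for extensions of GR. One such extension is $f(R,T)$ gravity [1], whose action depends on the Ricci scalar $R$ and on the trace $T$ of the energy-momentum tensor. The Maxwell field has $T=0$, so the simplest charged black holes that feel the new dependence are sourced by NLED.

Magnetic solutions for $f=R+\beta T$ were constructed in Ref. [2]. Róis, Junior, Lobo, Rodrigues and Harko [3] found the solution for $\mathcal L=f_0+F+\alpha F^p$ and constrained it with the shadow of Sgr A*. Later work added Euler–Heisenberg electrodynamics and electric charge [4], and examined observational and thermodynamic properties [5]. However, Olmo and Pinto [6] showed that every model $f=R+f_2(T)$ with an NLED source is GR with a different NLED (see also Ref. [7]). A true curvature-matter coupling requires products of $R$ and $T$.

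Couplings of the curvature to the Maxwell field have a separate history [8]. Balakin and Zayats [9] integrated the monopole equations for couplings quadratic in the field strength, and further solvable families are known [10]. Much less is known about stability, because the field equations are generally of higher order. Stability conditions exist for minimally coupled NLED [11–13] and for Horndeski's second-order coupling [14]. Zhou [15] has studied the propagation of perturbations around black holes with regular centers in $h(R)F$ theories.

The aim of this work is to solve $f(R,T)$ gravity for every $f$ that is affine in $R$, and to establish the stability of the resulting black holes. To our knowledge, these are the first exact black holes of metric $f(R,T)$–NLED theory with $f_{RT}\neq0$. The stability theorem also appears to be new for the classical $RF$ coupling, whose background solution is contained in Ref. [9].

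The paper is organized as follows. Section II presents the field equations, and Sec. III solves them. In Sec. IV we reduce the perturbations and derive a stability criterion, which Sec. V applies to specific couplings. Section VI summarizes the results and their limits.

## II. Field equations of $f(R,T)$ gravity coupled to NLED

### A. Action and field equations

We use signature $(-,+,+,+)$ and the action

$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[f(R,T)-4\mathcal L(F)\big],\qquad F=\tfrac14F_{\mu\nu}F^{\mu\nu}.\tag{1}$$

The energy-momentum tensor is normalized so that GR reads $G_{\mu\nu}=T_{\mu\nu}$. Its trace is then $T=8(F\mathcal L_F-\mathcal L)$, a function of $F$ alone. For $f=Rf_1(T)+f_2(T)$, the Lagrangian in Eq. (1) equals

$$\Phi(F)R-U(F),\qquad \Phi=f_1(T(F)),\qquad U=4\mathcal L-f_2(T(F)).\tag{2}$$

We assume that $\Phi$ and $U$ are smooth for $F>0$. The field equations are

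$$\Phi G_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\Phi+\tfrac12Ug_{\mu\nu}=2\lambda F_{\mu\alpha}F_\nu{}^\alpha,\qquad \nabla_\mu(\lambda F^{\mu\nu})=0,\tag{3}$$

where

$$\lambda=\tfrac14(U_F-R\,\Phi_F).\tag{4}$$

Einstein–Maxwell theory has $\Phi=\lambda=1$.

### B. Field equations in spherical symmetry

We do not assume staticity. Let $ds^2=g_{ab}dx^adx^b+r^2d\Omega^2$, with a purely magnetic field $F_{\theta\phi}=q\sin\theta$. The Maxwell equation holds identically. Since $F=q^2/(2r^4)$, both $\Phi$ and $U$ are known functions of $r$.

Set $X=r^2\Phi$, and let a prime denote $d/dr$. In terms of two-dimensional derivatives, the $ab$ components of Eq. (3) are

$$X'(g_{ab}\Box r-\nabla_a\nabla_br)+r^2\Phi''\big[g_{ab}(\nabla r)^2-\nabla_ar\nabla_br\big]+g_{ab}\big[(\Phi+2r\Phi')(\nabla r)^2-\Phi+\tfrac12r^2U\big]=0.\tag{5}$$

Wherever $dr\ne0$, the angular equation follows from Eq. (5) by the Bianchi identity.

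## III. Solutions of $f(R,T)$ gravity coupled to NLED

### A. General solution

Equation (5) has the form of two-dimensional dilaton gravity, which is known to be integrable [16]. Write $g_{ab}dx^adx^b=-N^2B\,dv^2+2N\,dv\,dr$, with $N$ and $B$ functions of $(v,r)$, and suppose $X'\neq0$.

Since $\nabla_r\nabla_rr=-\partial_rN/N$, the $rr$ component gives $X'\partial_rN/N=r^2\Phi''$. A redefinition of $v$ therefore makes $N=N(r)$. Contracting the $va$ components with $\nabla^ar$ gives $X'\partial_vB=0$. Finally, $\Box r=(NB)'/N$, so the trace becomes

$$(X'NB)'=N(2\Phi-r^2U).$$

These three equations exhaust Eq. (5), and we obtain the following.

**Result 1.** *For arbitrary $f_1$, $f_2$ and $\mathcal L$, every spherically symmetric, purely magnetic solution with $dr\neq0$ and $X'\ne0$ is locally*

$$ds^2=-N^2B\,dt^2+\frac{dr^2}{B}+r^2d\Omega^2,$$

$$N=\exp\!\int\frac{r^2\Phi''}{X'}\,dr,\qquad B=\frac{1}{NX'}\Big[\int N(2\Phi-r^2U)\,dr-4M\Big],\tag{6}$$

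*where $M$ is a constant.*

When $\Phi''\neq0$, the product $g_{tt}g_{rr}$ is not constant. No minimally coupled NLED can source such a metric in GR.

### B. Solutions for power-law Lagrangians

Take $\mathcal L=f_0+F+\alpha F^p$ with $p>1$, as in Ref. [3], so that $T=8\alpha(p-1)F^p-8f_0$. We consider two models:

$$\text{(I)}\ \ f=R+\beta T+\gamma RT,\qquad\qquad \text{(II)}\ \ f=R+\beta T+\gamma RT^{1/p}\quad(f_0=0,\ \alpha>0).$$

In both cases

$$U=4(1+2\beta)f_0+4F+4\tilde\alpha F^p,\qquad \tilde\alpha=\alpha[1-2\beta(p-1)],\qquad \Phi=\Phi_0(1+x),\quad x=\epsilon r^{-k}.\tag{7}$$

- Model I has $k=4p$, $\Phi_0=1-8\gamma f_0$ (assumed positive) and $\epsilon=8\gamma\alpha(p-1)(q^2/2)^p/\Phi_0$.
- Model II has $\Phi=1+\xi F$ with $\xi=\gamma[8\alpha(p-1)]^{1/p}$, so that $k=4$, $\Phi_0=1$ and $\epsilon=\xi q^2/2$.

Let $z=(k-2)x/2$ and $\nu=(k+1)/(k-2)$. Then $X'=2\Phi_0r(1-z)$, and for $z<1$ Eq. (6) gives $N=(1-z)^\nu$ and

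$$B=\frac{\Phi_0(I_0+\epsilon I_{-k})-2M-q^2I_{-2}-2(1+2\beta)f_0I_2-2^{1-p}\tilde\alpha\, q^{2p}I_{2-4p}}{\Phi_0\,r\,(1-z)^{1+\nu}}.\tag{8}$$

Here $I_i=\int r^iN\,dr$ is obtained by integrating the binomial series:

$$I_i=\frac{r^{i+1}}{i+1}\,{}_2F_1\!\Big(-\nu,-\frac{i+1}k;\,1-\frac{i+1}k;\,z\Big).$$

At $\gamma=0$ we have $N=1$ and $I_i=r^{i+1}/(i+1)$, and Eq. (8) is the metric function of Ref. [3]. Model II with $\tilde\alpha=0$ is Einstein–Maxwell theory with the coupling $\xi RF$, solved in Ref. [9].

### C. Horizons

By a *black hole* we mean a solution with a simple zero $r_h$ of $B$ that bounds an exterior region where $B>0$. We require $\Phi>0$ and $X'>0$ on this exterior, including at $r_h$. The exterior extends to infinity or to a cosmological horizon.

Suppose that $\Phi=1+O(F)$ and $U\simeq4F$ at weak fields. The solution is then asymptotically flat. With $N(\infty)=1$, its mass, temperature and Wald entropy [17] are

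$$M=\frac{r_h}2+\frac14\int_{r_h}^\infty\!\big[2-N(2\Phi-r^2U)\big]dr,\qquad T_H=\frac{N(2\Phi-r^2U)}{4\pi X'}\Big|_{r_h},\qquad S_W=\pi X(r_h).$$

Differentiating with respect to $r_h$ at fixed $q$ gives the first law $dM=T_H\,dS_W$.

## IV. Linear perturbations

### A. Einstein frame

Set $\tilde g_{\mu\nu}=\Phi g_{\mu\nu}$ and $\rho=\sqrt X$. The field strength measured by $\tilde g$ is $\mathcal B=\sqrt{2F}/\Phi$, which equals $|q|/\rho^2$ on the background. Because $X'>0$, the map $F\mapsto\mathcal B$ is invertible, and so is the field redefinition. The action becomes

$$16\pi S=\int d^4x\sqrt{-\tilde g}\,\big[\tilde R-2(\nabla\varphi)^2-2\mathcal W\big],\qquad \mathcal W=W(\mathcal B)+\mu\,[\varphi-\bar\varphi(\mathcal B)],\tag{9}$$

where $W=U/(2\Phi^2)$, $\bar\varphi=\frac{\sqrt3}2\ln\Phi$, and $\mu$ is a Lagrange multiplier.

Write the background as $d\tilde s^2=-n^2u\,dt^2+d\rho^2/u+\rho^2d\Omega^2$. **From now on a dot denotes $\rho\,\partial_\rho$.** Define

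$$w=\rho^2W,\qquad \sigma=\dot\varphi=\sqrt3\,a,\qquad a=r^2\Phi'/X'<1.$$

Then $\dot r=(1-a)r$ and $u=B/(1-a)^2$. The background equations are

$$\dot n=\sigma^2n,\qquad \dot u=1-w-(1+\sigma^2)u,\qquad J\equiv\rho^2\Box\varphi=\sigma(1-w)+u\dot\sigma=\tfrac12\rho^2\mu.\tag{10}$$

In particular, $(n\rho u)^{\displaystyle\cdot}=n\rho(1-w)$.

On the background $\mathcal B\partial_{\mathcal B}=-\frac12\rho\partial_\rho$. The derivatives of $\mathcal W$ at fixed $\varphi$ and $\mu$ are therefore

$$P\equiv\rho^2\mathcal B\,\mathcal W_{\mathcal B}=-\tfrac12\rho^2\dot W+\sigma J,\qquad Q\equiv\rho^2\mathcal B^2\mathcal W_{\mathcal{BB}}=\tfrac14\rho^2(\ddot W+2\dot W)-\tfrac12(\dot\sigma+2\sigma)J.\tag{11}$$

On shell, the variation of $S$ with respect to $F_{\mu\nu}$ is the same in both frames. Hence $\mathcal W_{\mathcal B}=2\lambda\mathcal B$, that is, $P=2\lambda q^2/\rho^2$.

For a multipole $\ell\ge1$, put $L=\ell(\ell+1)$, $m=L-2$ and

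$$D_L=L-2u+\dot u+2u\sigma^2=L+1-w-(3-\sigma^2)u.\tag{12}$$

Equations (10) and (11) imply $(n\rho D_L)^{\displaystyle\cdot}=n\rho\,(m+L\sigma^2+2P)$. Since $D_L=L+\dot u>0$ at the horizon, $\lambda>0$ implies $D_L>0$ throughout the exterior.

Angle brackets denote averages over the unit sphere $\Omega_{AB}$. Let $Y$ be a real harmonic with $\langle Y^2\rangle=1$. We write $Y_A=\hat\nabla_AY$ and $S_A=\varepsilon_A{}^BY_B$, and $Y_{AB}$ is the trace-free part of $\hat\nabla_A\hat\nabla_BY$. Then

$$\langle Y_AY^A\rangle=L,\qquad \langle Y_{AB}Y^{AB}\rangle=\langle\hat\nabla_{(A}S_{B)}\hat\nabla^AS^B\rangle=Lm/2.$$

The two sectors below are named after the parity of the metric perturbation.

### B. Odd parity

In the Regge–Wheeler gauge, the perturbation is $d\theta^A\to d\theta^A+c\,S^A$ in the metric, together with $\delta A=e\,Y$. Here $c$ and $e$ are one-forms on the $(t,\rho)$ plane. The scalars $\varphi$, $\mu$ and $\mathcal B$ are unperturbed at first order. The Kaluza–Klein formula for $\tilde R$ and the second-order change of $\mathcal B^2$ give

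$$4S_2=-\int d^2x\sqrt{-\tilde g_2}\,\Big[\tfrac14L\rho^4(dc)^2+\lambda\rho^2(de)^2+\tfrac12Lm\rho^2c^2+2L\lambda(e+qc)^2\Big],$$

where $(dc)^2=(dc)_{ab}(dc)^{ab}$. Introduce auxiliary fields $\Psi_1=4\lambda\rho^2{*de}$ and $\Psi_0=L\rho^4{*dc}-q\Psi_1$. The forms $c$ and $e+qc$ can then be eliminated algebraically, which leaves

$$4S_2=-\frac12\int d^2x\sqrt{-\tilde g_2}\,\Big[\frac{(\nabla\Psi_0)^2}{Lm\rho^2}+\frac{(\nabla\Psi_1)^2}{4L\lambda}+\frac{(\Psi_0+q\Psi_1)^2}{L\rho^4}+\frac{\Psi_1^2}{4\lambda\rho^2}\Big].\tag{13}$$

For $\ell=1$, the equation for $c$ makes $\Psi_0$ constant. This constant is a stationary perturbation of the angular momentum, and we set it to zero.

The energy of Eq. (13) is positive if $\lambda>0$. If $\lambda<0$ on an interval, data supported there with only $\partial_t\Psi_1\neq0$ have negative energy. Thus *ghost-free* means $\lambda>0$.

### C. Even parity

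We reduce the action by solving its constraints, in the spirit of Moncrief [18]. To second order, the ADM form of Eq. (9) is

$$16\pi S=\int\mathcal N\sqrt h\,\big[K_{ij}K^{ij}-K^2+2(\partial_\perp\varphi)^2+2\lambda|\mathbf E|^2+C\big],\qquad C=R_h-2|\nabla\varphi|_h^2-2\mathcal W,$$

where $\mathcal W$ is now evaluated on the magnetic field of the slice.

**Gauge.** The radial and time diffeomorphisms can be used algebraically to make the shift $\zeta Y\partial_\rho$ and the spatial metric

$$h=\frac{d\rho^2}{\hat u}+\rho^2\omega_{AB}(d\theta^A+V^Ad\rho)(d\theta^B+V^Bd\rho),\qquad\det\omega=\det\Omega.$$

At first order we write

$$\hat u=u(1+2\eta Y),\quad V_A=\frac{2s}{L\rho}Y_A,\quad \delta\omega_{AB}=-\frac{4Z}LY_{AB},\quad\delta\varphi=\chi Y,\quad\delta A_A=\frac qL\vartheta S_A .$$

The coordinate spheres have mean curvature $H=2\sqrt{\hat u}\,(1+sY)/\rho$, so $\delta H/H=\psi Y$ with $\psi=\eta+s$. The metric $\omega$ has Gauss curvature $K_\omega=1-mZY$.

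The remaining diffeomorphism has $\xi^A=\xi_0Y^A$ and $\xi^\rho=L\rho\,\xi_0Y/2$. It shifts $\psi+\sigma\chi$ by $LD_L\xi_0/(4u)$. For $\lambda>0$ we may therefore impose

$$\psi=-\sigma\chi.\tag{14}$$

This fixes the gauge completely and algebraically, so it may be imposed in the action [19]. For $\ell=1$ the field $Z$ is absent, and all formulas below hold with $m=0$.

**Constraints.** Let $\mathring A$ be the trace-free second fundamental form of the spheres. The Gauss equation and the variation of $H$ give

$$R_h=\frac{2K_\omega}{\rho^2}-|\mathring A|^2-\frac32H^2-2\sqrt{\hat u}\,(\partial_\rho-V^A\partial_A)H-\frac{2\sqrt{\hat u}}{\rho^2}\Delta_\omega\hat u^{-1/2}.\tag{15}$$

Variation of $\delta\mu$ imposes $\chi=-\sigma\vartheta/2$. Variation of the lapse imposes $\delta C=0$, which reads

$$2u\dot\psi+(4u+\dot u)\psi+D_L\eta+2u\sigma\dot\chi+2J\chi+P\vartheta+mZ=0.$$

With Eqs. (10) and (14), all derivatives of the perturbations cancel. The constraints become

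$$\chi=-\tfrac12\sigma\vartheta,\qquad D_Ls=mZ+P\vartheta-L\sigma\chi=mZ+\Pi\vartheta,\qquad\Pi\equiv P+\tfrac12L\sigma^2.\tag{16}$$

The two multipliers are determined afterwards by the equations for $s$ and $\chi$.

**Kinetic terms.** The first-order quantities are

$$\mathcal NK^\rho{}_\rho=-\Big(\partial_t\eta+\partial_\rho\zeta-\frac{\zeta\,\partial_\rho u}{2u}\Big)Y,\qquad \mathcal NK^A{}_B=-\frac\zeta\rho Y\delta^A_B-\frac2L\partial_tZ\,Y^A{}_B,$$

$$\mathcal NK_{\rho A}=\Big(\frac\rho L\partial_ts-\frac\zeta{2u}\Big)Y_A,\qquad\mathcal N\partial_\perp\varphi=\Big(\partial_t\chi-\frac{\sigma\zeta}\rho\Big)Y,\qquad \mathcal N^2\langle|\mathbf E|^2\rangle=\frac{q^2(\partial_t\vartheta)^2}{L\rho^2}.$$

We insert them with the background weight $n\rho^2$ and use $\eta+\sigma\chi=-s$. Apart from the total derivative $-\partial_\rho[2\rho\zeta^2/(nu)]$, the result is

$$\frac{L}{2nu^2}\Big(\zeta+\frac{2\rho u}L\partial_ts\Big)^2+\frac{\rho^2}{Lnu}\big[2m(\partial_tZ)^2+\Pi(\partial_t\vartheta)^2\big].\tag{17}$$

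The equation for $\zeta$ removes the first square.

**Potential terms.** The background is a stationary point of the action, so we may parametrize the second-order fields as we wish. We take $H^2$, $V^A$, $\varphi$, $\mu$ and $A_\mu$ to be exactly linear in the perturbation. Since $C$ vanishes through first order, we may also replace the weight $\mathcal N\sqrt h$ by $n\rho^2\varpi$, where $\varpi=1+sY$.

Now $\sqrt{\hat u}=\rho H/(2\varpi)$ and $\hat\nabla_AV^A=2(1-\varpi)/\rho$. Averaging Eq. (15), as in Geroch's argument for the Hawking mass [20], gives

$$\rho^2\langle\varpi R_h\rangle=\Big\langle2\varpi K_\omega-\rho^2\varpi|\mathring A|^2-\big(1+\tfrac12\varpi\big)\rho^2H^2-2\varpi\sqrt{\hat u}\,\Delta_\omega\hat u^{-1/2}\Big\rangle-\tfrac12\rho^3\partial_\rho\langle H^2\rangle .$$

Here $\langle K_\omega\rangle=1$ by the Gauss–Bonnet theorem, and $\langle H^2\rangle$ is unperturbed. To second order we also have

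$$\hat u=\frac{u(1+2\psi Y)}{\varpi^{2}},\qquad\rho^2\langle|\mathring A|^2\rangle=\frac{2m}Lu(\dot Z+s)^2,$$

$$\rho^2|\nabla\varphi|_h^2=\hat u\Big(\sigma+\dot\chi Y-\frac2Ls\chi Y_AY^A\Big)^2+\chi^2Y_AY^A,\qquad \mathcal B^2=\frac{q^2}{\rho^4}\Big[(1+\vartheta Y)^2+\frac u{L^2}(\dot\vartheta+2s)^2Y_AY^A\Big].$$

The second-order part of $-\rho^2\langle\varpi C\rangle$ is therefore

$$\begin{aligned}\mathcal E_0={}&2msZ+\tfrac{2m}Lu(\dot Z+s)^2+4us\psi+2L\eta\psi\\&+2u\big[\sigma^2s(s-2\psi)+2\sigma\dot\chi(2\psi-s)+\dot\chi^2-4\sigma s\chi\big]+2L\chi^2\\&+2s(2J\chi+P\vartheta)+Q\vartheta^2+\tfrac{uP}L(\dot\vartheta+2s)^2 .\end{aligned}$$

The three lines come from $R_h$, from $|\nabla\varphi|^2$ and from $\mathcal W$, respectively.

We now substitute $\psi=-\sigma\chi$, $\eta=-\sigma\chi-s$ and $mZ=D_Ls-P\vartheta+L\sigma\chi$. After the square $2u(\dot\chi-\sigma s)^2$ is separated, the coefficient of $s\chi$ is $4(L\sigma-3u\sigma+u\sigma^3+J)=4(\sigma D_L+u\dot\sigma)$. Thus

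$$\begin{aligned}\mathcal E_0={}&\tfrac{2m}Lu(\dot Z+s)^2+\tfrac{uP}L(\dot\vartheta+2s)^2+2u(\dot\chi-\sigma s)^2+2D_Ls^2\\&+4(\sigma D_L+u\dot\sigma)s\chi-8u\sigma^2\chi\dot\chi+2L(1+\sigma^2)\chi^2+Q\vartheta^2.\end{aligned}$$

The measure is $n\,d\rho=n\rho\,d\ln\rho$. As in the S-deformation method [21], we may add the total derivative

$$(n\rho)^{-1}(2n\rho u\sigma^2\chi^2)^{\displaystyle\cdot}=4u\sigma^2\chi\dot\chi+2\big[(1-w)\sigma^2+2u\sigma\dot\sigma\big]\chi^2.$$

Completing the square first in $\dot\chi$ and then in $s$, we arrive at

$$4S_2=\int dt\,d\rho\,\Big\{\frac{\rho^2}{Lnu}\big[2m(\partial_tZ)^2+\Pi(\partial_t\vartheta)^2\big]-n\,\mathcal E\Big\},\tag{18}$$

$$\begin{aligned}\mathcal E={}&\frac{2m}Lu(\dot Z+s)^2+\frac{uP}L(\dot\vartheta+2s)^2+2u(\dot\chi-\sigma s-\sigma^2\chi)^2\\&+2D_L\Big[s+\Big(\sigma+\frac{u(\dot\sigma-\sigma^3)}{D_L}\Big)\chi\Big]^2+\Xi_L\,\vartheta^2,\end{aligned}\tag{19}$$

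where

$$\Xi_L=Q+\frac{\sigma^2}2\Big[L+3u\sigma^2-\frac{u^2(\dot\sigma-\sigma^3)^2}{D_L}\Big].\tag{20}$$

The functions $s$ and $\chi$ are given algebraically by Eq. (16). Equation (18) is therefore a second-order system for the two unconstrained fields $Z$ and $\vartheta$. As a check, for $\sigma=P=Q=w=0$ it gives Zerilli's equation [22] for $\rho Z$.

### D. Stability criterion

We call a black hole *linearly stable* if, for all $\ell\geq1$ and both parities, the kinetic energy is positive definite and the potential energy is nonnegative on smooth, compactly supported master fields. The evolution is then governed by a nonnegative self-adjoint operator, the Friedrichs extension, and no finite-energy solution grows exponentially [23]. Radial propagation in Eqs. (13) and (18) is luminal, so horizons and flat infinity require no choice of boundary condition.

The monopole is not dynamical. The linearized form of Sec. III A leaves only shifts of $M$ and $q$. An electric monopole perturbation is static by Eq. (3), and it does not affect the metric at first order.

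Since $D_L=D_2+L-2$, the function $\Xi_L$ is nondecreasing in $L$. Equations (13) and (18)–(20) thus prove the following.

**Result 2.** *A black hole of the family (6) is linearly stable if $\lambda>0$ and $\Xi_2\ge0$ on its exterior. If $\lambda<0$ somewhere on the exterior, it has a ghost in every multipole $\ell\ge1$.*

For $\sigma=0$ we have $\Xi_L=Q\propto U_F+2FU_{FF}$. A negative value is the known angular Laplacian instability of NLED [13]. The nonminimal coupling adds the term $L\sigma^2/2$, which makes $\Xi_L$ positive at large $\ell$ wherever $\sigma\ne0$.

The ghost condition already restricts the solutions of Ref. [3]. The values $\gamma=0$, $p=2$, $M=1$, $q=\alpha=1/2$ and $\beta=10^3$ pass the shadow test of that paper. For them $r_h<3$ and $\lambda\simeq1-250/r^4$, which is negative at $r=3$.

## V. Constraining the couplings

### A. Common estimates

We now take $\Phi=1+\epsilon r^{-k}$ with $\epsilon\neq0$. We assume that $U$ is convex, with $U(0)=0$ and $U_F(0)=4$. For Eq. (7) this means $f_0=0$ and $\tilde\alpha\ge0$. Then $\mathcal U=U/F$ satisfies $\mathcal U\ge4$ and $\mathcal U_F\ge0$.

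From $a=-kx/[2-(k-2)x]$ and $\dot x=-k(1-a)x$ we find

$$\dot a=-\varkappa a,\qquad\varkappa=(1-a)[k-(k-2)a]>0.$$

Equation (11) becomes

$$P=P_0+j,\qquad Q=Q_0+\theta j,\qquad j=\sigma^2(1-w-\varkappa u),\qquad\theta=\tfrac12\varkappa-1,\tag{21}$$

where $P_0$ and $Q_0$ are the terms containing $W=q^2\mathcal U/(4\rho^4)$. Using $\dot F=-4(1-a)F$, we obtain

$$P_0=\frac{q^2}{2\rho^2}\big[\mathcal U+(1-a)F\mathcal U_F\big],$$

$$Q_0-P_0=\frac{q^2(1-a)}{\rho^2}\Big\{(1-a)FU_{FF}+\frac a4\big[4-k+(k-2)a\big]F\mathcal U_F\Big\}.$$

For $k=4$ the braces are manifestly nonnegative. In model I we have $FU_{FF}=pF\mathcal U_F$, and the braces equal $[(p-\frac12)(1-a)^2+\frac12]F\mathcal U_F$. In both cases,

$$Q_0\ge P_0\ge2q^2/\rho^2.\tag{22}$$

The function $w=q^2\mathcal U/(4\rho^2)$ is positive and decreases outward. Moreover, $1-w=\dot u>0$ at the horizon, so $0<w<1$ on the whole exterior. By Eq. (10), the ratio $\bar u=u/(1-w)$ obeys

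$$\dot{\bar u}\le1-(1+3a^2)\bar u,\qquad \bar u(\rho_h)=0.\tag{23}$$

Finally, with $\Sigma=\varkappa+3a^2$, Eq. (20) reads

$$\frac{\Xi_2}{\sigma^2}=\frac Q{\sigma^2}+1+\frac92a^2u-\frac{\mathcal R}2,\qquad\mathcal R=\frac{3a^2u^2\Sigma^2}{D_2}.\tag{24}$$

### B. The coupling $RT$

**Result 3.** *Consider model I with $p\ge2$, $f_0=0$ and $\tilde\alpha\ge0$. A black hole is linearly stable if*

$$|a_h|\le\frac15\quad\text{and}\quad p\,a_h^2\le\frac{q^2}{\rho_h^2},\qquad\text{where}\quad a_h=\frac{-2p\,x_h}{1-(2p-1)x_h},\quad x_h=\gamma T(r_h).\tag{25}$$

*In particular, there is a radius $r_*$, depending only on $p$ and $\alpha\gamma$, such that every black hole with $r_h>r_*$ is stable, however close to extremality.*

*Proof.* Let $y=\ln(\rho/\rho_h)$ and $\tau=\int_0^y\varkappa\,dy$, so that $a=a_he^{-\tau}$.

If $a>0$, then $0.64k\le\varkappa\le k$. If $a<0$, then $k\le\varkappa\le1.44k$ and $\varkappa$ decreases outward. Since $k=4p\ge8$, both cases give

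$$y\le\tau/5,\qquad\varkappa y\le1.6\,\tau,\qquad1<\theta<2.88\,p.$$

Equation (23) gives $\bar u\le1-e^{-y}\le y$. Wherever $j<0$, we therefore have $-j\le3a_h^2e^{-2\tau}(1.6\tau-1)$. Equations (22) and (25) give $P_0\ge2pa_h^2e^{-0.4\tau}$. Hence

$$-\theta j/P_0\le4.32\,(1.6\tau-1)e^{-1.6\tau}\le4.32\,e^{-2}<1,$$

so $P>0$ and $Q>0$.

Next, Eq. (12) gives $D_2\ge2w+3(1-w)e^{-y}\ge2e^{-y}$. Also $3a^2\le0.12<\varkappa/4$, so $u\Sigma\le2\tau$. It follows that $\mathcal R\le0.24\,\tau^2e^{-1.8\tau}<1$. Thus $\Xi_2>0$, and Result 2 applies.

For the last assertion, $w(\rho_h)<1$ gives $q^2<\rho_h^2$, and $X'>0$ gives $\Phi<2$. Hence $F_h<1/r_h^2$ and $q^2/\rho_h^2>F_hr_h^2$. Since $a_h=O(F_h^p)$, both inequalities in Eq. (25) hold for large $r_h$, uniformly in $q$. ∎

Some restriction on the size is necessary, in both models. Fix $F_h$ and let $q\to0$, so that $r_h\to0$. The profile $a(y)$ is unchanged, while $w$ and $P_0$ tend to zero. The function $u(y)$ converges to the solution of $\dot u=1-(1+\sigma^2)u$, which tends to $1$ at large $y$. Since $\varkappa\to k>1$ there, the limit of $j$ is negative at some fixed $y$. Sufficiently small black holes with this $F_h$ therefore have a ghost.

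### C. The coupling $RF$

For $k=4$ the criterion becomes exact.

**Result 4.** *Let $\Phi=1+\xi F$ with any $\xi\ne0$, and let $U$ be any convex function with $U(0)=0$ and $U_F(0)=4$. This includes model II with $\beta\le1/[2(p-1)]$. A black hole is linearly stable if and only if $\lambda>0$ on its exterior.*

*Proof.* Necessity follows from Eq. (13). Assume $\lambda>0$, that is, $P=P_0+j>0$. By Result 2 it suffices to show $\Xi_2\ge0$. Here

$$\varkappa=4-6a+2a^2,\qquad\theta=1-3a+a^2,\qquad\Sigma=4-6a+5a^2.$$

Suppose that a function $\Gamma(a)\geq1$ satisfies

$$a\varkappa\,\frac{d\Gamma}{da}\ge\Gamma(\Gamma-1-3a^2).\tag{26}$$

Then $1/\Gamma$ is a supersolution of Eq. (23), so $\Gamma u\le1-w$. Equation (12) gives $D_2\ge3(1-w)-3(1-a^2)u\geq3u(\Gamma-1+a^2)$, and hence

$$\mathcal R\le\frac{u\,a^2\Sigma^2}{\Gamma-1+a^2}.\tag{27}$$

*(i) $\xi<0$, so that $0<a<1$.* Take $\Gamma=1+2a$. Condition (26) reduces to $6-13a+10a^2\ge0$, which holds for all $a$. Thus $\mathcal R\le ua\Sigma^2/(2+a)$.

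In this range $|\theta|<1$. If $j\le0$, Eqs. (21) and (22) give $Q\ge\min(P_0,P)>0$. If $j>0$, then $j\le\sigma^2$ and $Q>\theta j$. So $Q>-\sigma^2$ always, and $Q>0$ whenever $\theta\ge0$.

- For $a\le3/8$ we have $\theta>0$ and $\Sigma\le4$. Then $\mathcal R\le16a/[(2+a)(1+2a)]\le16/9<2$.
- For $a\ge3/8$, convexity of $\Sigma$ gives $\Sigma\le3$ and $\Sigma\le7a$. Then $\Sigma^2\le21a\le9a(2+a)$, so $\mathcal R\le9a^2u$.

In both ranges Eq. (24) gives $\Xi_2>0$.

*(ii) $\xi>0$, so that $b=-a>0$.* Take $\Gamma=1+9b+6b^2$. After division by $b$, condition (26) reads

$$36+102b+90b^2+24b^3\ \ge\ 9+84b+81b^2+18b^3,$$

which is true. Now $\theta>1$ and $Q\ge P+(\theta-1)j>(\theta-1)j$. Using $1\geq1-w\ge\Gamma u$ and Eq. (27) in Eq. (24), we find

$$\frac{\Xi_2}{\sigma^2}\ge u\Big[\theta\Gamma-(\theta-1)\varkappa-\frac{b\Sigma^2}{18+14b}\Big].$$

Here $\theta\Gamma-(\theta-1)\varkappa=1+12b^2+15b^3+4b^4$. The bracket therefore equals

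$$\frac{18-2b+168b^2+362b^3+222b^4+31b^5}{18+14b}>0.\qquad∎$$

Stable black holes exist far outside the weak-coupling regime. In fact, *for $\xi>0$, every black hole with $|q|\ge\rho_h/2$ is stable, whatever the value of $\xi$.*

To see this, note that $\varkappa-\Gamma=3-3b-4b^2$. The bound $\Gamma u\le1-w$ then gives $j>0$ for $b\ge1$. For $b<1$ it gives $-j\le b(1-b)\le0.39\sqrt b$.

On the other hand, $\rho^2=\sqrt\epsilon\,(1+x)/\sqrt x\ge2\sqrt\epsilon$, with $x=b/(2+b)$. For $b<1$ this implies

$$\frac{\rho_h^2}{\rho^2}\ge\frac{\sqrt{b(2+b)}}{1+b}\ge\frac{\sqrt{3b}}2.$$

By Eq. (22), $P_0\ge0.43\sqrt b$. Hence $P>0$ everywhere, and Result 4 applies.

## VI. Summary and future perspectives

### A. Outline of the main results

We have extended the exact solution of Ref. [3] from $R+\beta T$ to every $f(R,T)$ that is affine in $R$, with an arbitrary electromagnetic Lagrangian. The solution (6) is the general spherically symmetric, purely magnetic one, and it has the closed form (8) for power-law Lagrangians.

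Although the field equations are of higher order, the perturbations reduce to second-order systems. Ghost-freedom and the single inequality $\Xi_2\ge0$ imply stability in all multipoles. For the $RT$ coupling this proves that all sufficiently large black holes are stable, while small ones can have ghosts. For the $RF$ coupling with convex $U$, ghost-freedom is both necessary and sufficient.

### B. Future perspectives

The stability results are linear and concern the exterior of purely magnetic black holes. They do not carry over to dyons. Zhou [15] found that an $RF$ theory has an imaginary angular characteristic speed when electric and magnetic fields are both present, and that its principal symbol changes rank in the purely magnetic case treated here. We therefore make no claim of nonlinear stability or well-posedness.

The bounds (25) are only sufficient, and the exact threshold for the $RT$ coupling remains open. So does the case $f_{RR}\neq0$, where an independent scalar mode appears. Equations (13) and (18) can be used directly to compute quasinormal spectra, which could then be combined with shadow constraints.
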